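\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{problem}{Problem}

\newenvironment{proof}{{\noindent\em Proof}:}%
{\hspace*{\fill}$\Box$\par\vspace{3mm}}
\newcounter{numex}
\newcommand{\example}{\medskip\noindent\stepcounter{numex}%
  \textsc{Example \thenumex:}\ }

\newcommand{\Xf}{K\langle X\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\title{From words to graphs to curves:\\
  noetherian algebras with and without\\ finite Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{MSC Classification (2020): 16Z10 (Primary), 16S38, 16R20,
  14A22, 68R15}}

\begin{abstract}
  Whether the relations of an algebra have a finite noncommutative
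  Gr\"obner basis depends on the generators and on the term order.  We
  ask when a good choice exists.  It does, over any field, for every
  noetherian connected graded algebra with a polynomial identity, and
  all initial words can be taken of length two.  On the other hand, a
  Sklyanin algebra at a point of infinite order has no finite Gr\"obner
  basis, for any finite set of generators and any term order.  Thus a
  Sklyanin algebra, of any dimension, has one precisely when its point
  is torsion.  For Artin--Schelter regular algebras of dimension three
  and for graded domains of quadratic growth, generated in degree one, a
  finite Gr\"obner basis exists if and only if the associated
  automorphism has a periodic point.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Finiteness of Gr\"obner bases, which is automatic in a commutative
polynomial ring, is a fragile property in a free algebra.  It can fail
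even when the quotient is commutative: if \(K[a,b,c]/(abc)\) is presented
on the letters \(a\prec b\prec c\), with the length-lexicographic order,
each of the words \(ab^nc\), \(n\geq1\), has to be the initial word of a
basis element.  Fernandes, Green and Mandel \cite{FGM} determined exactly
when the lexicographic lift of a commutative ideal misbehaves in this
way.  The fault lies with the presentation, though: over an infinite
field, a generic change of variables repairs it, by a theorem of
Eisenbud, Peeva and Sturmfels \cite{EPS}.  Our subject is the extent to
which noncommutative algebras can be so repaired.

Let \(K\) be a field and \(A\) a finitely generated associative
\(K\)-algebra with unit.  A \emph{presentation} of \(A\) is a surjective
morphism \(\pi:\Xf\rightarrow A\), where \(X\) is a finite alphabet.  A
\emph{term order} is a well-order of the free monoid \(X^*\) that is
compatible with multiplication on both sides.  We say that \(A\)
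\emph{has a finite Gr\"obner basis} if \(\ker\pi\) has one for some
presentation and some term order.  There may be any number of letters.
If \(A\) is graded, they need not stand for homogeneous elements, and the
order need not respect any degree.

An algebra is \emph{connected graded} if \(A=K\oplus A_1\oplus
A_2\oplus\cdots\), with \(A_iA_j\subseteq A_{i+j}\).  The noetherian ones
are the coordinate rings of noncommutative projective geometry, and the
natural place to look for an extension of the commutative theorem.

\begin{problem}\label{noeth}
  Which noetherian connected graded algebras have a finite Gr\"obner
  basis?
\end{problem}

There is a classical test case.  In their classification of regular
algebras of dimension three, Artin and Schelter \cite{AS} met a family
that resisted their Gr\"obner basis computations, namely, the algebras
with generators \(x,y,z\) and relations
\[
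  ayz+bzy+cx^2,\qquad azx+bxz+cy^2,\qquad axy+byx+cz^2.
\]
The geometric method of Artin, Tate and Van den Bergh \cite{ATV} was
developed in response.  For general \(a,b,c\), these are the case \(n=3\)
of the \emph{Sklyanin algebras} \(Q_n(E,\tau)\), deformations of the
polynomial ring in \(n\geq3\) variables that depend on an elliptic curve
\(E\) and a point \(\tau\in E\).  One would like to know whether a
cleverer presentation would have made the computation stop.

\begin{problem}\label{skly}
  Which Sklyanin algebras have a finite Gr\"obner basis?
\end{problem}

We give a sufficient condition and an obstruction for Problem
\ref{noeth}.  Together they settle Problem \ref{skly}, and they settle
Problem \ref{noeth} for two basic classes of algebras.

The sufficient condition is a polynomial identity (PI, for short).

\begin{teo}\label{pi}
  Over any field, every right noetherian connected graded PI algebra has
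  a finite Gr\"obner basis.  The letters can be chosen homogeneous, and
  all initial words of the basis of length two.
\end{teo}

So, such an algebra has a linear basis consisting of the walks in a
finite directed graph.  The proof, in Section \ref{sec:letters}, adds
letters instead of changing coordinates.  It also covers all finitely
generated algebras, graded or not, that are finite modules over their
centers.

The noetherian hypothesis cannot be omitted, as the PI algebra
\(K\langle x,y\rangle/(xy^nx\mid n\geq0)\) is not even finitely
presented.  Neither can the identity.  In the next two theorems \(K\) is
algebraically closed, of any characteristic.

\begin{teo}\label{sklyanin}
  The Sklyanin algebra \(Q_n(E,\tau)\), \(n\geq3\), has a finite
  Gr\"obner basis if and only if \(\tau\) has finite order.
\end{teo}

The obstruction behind this is developed in Section \ref{sec:none} and
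applied in Section \ref{sec:elliptic}, where it also disposes of the
noncommutative Feigin--Odesskii algebras \(Q_{n,k}(E,\tau)\) at points of
infinite order.

In Section \ref{sec:periodic} we show that there is no other obstruction
for the coordinate rings of noncommutative curves and planes.  Each such
algebra comes with a projective scheme and an automorphism \(\sigma\) of
it, which we recall there.

\begin{teo}\label{periodic}
  Let \(A\) be a connected graded algebra, finitely generated in degree
  one, which is either a domain of Gelfand--Kirillov dimension two or
  Artin--Schelter regular of dimension three.  Then \(A\) has a finite
  Gr\"obner basis if and only if \(\sigma\) has a periodic point.
\end{teo}

\section{Normal words and earlier work}
\label{sec:normal}

Fix a presentation \(\pi\) of \(A\) and a term order \(\prec\); the empty
word \(1\) is necessarily the minimum.  We call \(\pi(w)\) the
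\emph{value} of the word \(w\).  A word is \emph{normal} if its value is
not a linear combination of values of smaller words.  The values of the
normal words form a basis of \(A\).  The other words are the initial
words of the members of \(\ker\pi\), and they form an ideal of \(X^*\),
the \emph{initial ideal}.  There is a finite Gr\"obner basis for
\(\ker\pi\) exactly when this monoid ideal is finitely generated.  Say
that a word \emph{avoids} a set \(W\) if it has no factor in \(W\).

\begin{lem}\label{crit}
  Let \(W\) be a set of words that are not normal.  If the values of the
  words avoiding \(W\) are linearly independent, then \(W\) generates
  the initial ideal.
\end{lem}
\begin{proof}
  Every normal word avoids \(W\).  Since the normal words already give a
  basis, no other word does.
\end{proof}

On the positive side, the closest earlier results are the theorem of
\cite{EPS} quoted above and its extension by Li \cite{Li} to quotients of
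enveloping algebras.  Before those, Diekert \cite{Di} had shown that a
finitely generated commutative monoid has a finite complete rewriting
system on a suitable alphabet, and the idea of enlarging the alphabet is
taken from there.  Each of these results starts from a commutative
presentation of the algebra or of its associated graded algebra.  A
noetherian PI algebra need not have one, and need not be finite over its
center.

On the negative side, the usual ways of excluding all presentations at
once are through the word problem, homological finiteness \cite{An}, or
growth \cite{Uf}.  None of them separates a Sklyanin algebra from a
polynomial ring, since both are Koszul, with the same Hilbert series
\cite{TV}.  Iyudu and Shkarin \cite{IS3}, answering a question of
Ufnarovskij, constructed a quadratic algebra with a regular language of
normal words and no finite Gr\"obner basis.  We know of no earlier proof
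that some noetherian connected graded algebra lacks a finite Gr\"obner
basis.

What was known about Problem \ref{skly} concerns \(n=3\) and three linear
generators.  Polishchuk and Positselski \cite{PP} showed that a generic
Sklyanin algebra has no quadratic Gr\"obner basis on such generators.
Iyudu and Shkarin \cite{IS1,IS2} recovered the Hilbert series from
infinite Gr\"obner bases (the survey \cite{Ro} remarks that they are
necessarily infinite), and found finite ones in some cases, such as
\(a^3=b^3\).  Their generic normal words in \cite{IS2} are \(z^iy^j\) and
\(z^iy^jxz^l\).  Notice the two separate runs of \(z\); we will see that
no presentation gets rid of this feature.  (The basis in Case~2 of the
proof of \cite[Theorem 1.1]{IS2} is also called finite there.  However,
the normal words listed for that case require all the initial words
\(xz^{k+1}y^jx\), \(j\geq0\).  We make no use of that assertion.)

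\section{Adding letters}
\label{sec:letters}

We prove Theorem \ref{pi} by noetherian induction, and the induction has
to carry modules along.  In this section, until Corollary
\ref{filtered}, \(A\) is a right noetherian connected graded algebra, and
a \emph{module} is a finitely generated graded right module that vanishes
in degrees \(\leq0\).  Every letter has a positive degree, and a term
order is \emph{graded} if it compares degrees first.  Any total order
that is compatible with multiplication and compares degrees first is a
well-order.

Let \(M_1,\ldots,M_r\) be modules.  Suppose we are given disjoint finite
alphabets \(X,F_1,\ldots,F_r\), and for each letter a homogeneous value
of the same degree, in \(A,M_1,\ldots,M_r\), respectively.  Then the
words in \(X^*\) have values in \(A\), and those in \(F_iX^*\) have values
in \(M_i\); these are the \(r+1\) \emph{kinds} of words.  A \emph{chart}
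for \((A;M_1,\ldots,M_r)\) consists of such data, a graded term order on
the words over the union of the alphabets, and a set \(W\) of two-letter
words of these kinds, such that:
\begin{itemize}
\item[C1)] The value of each \(w\in W\) is a linear combination of values
  of smaller words of the same kind and degree.
\item[C2)] The values of the words of each kind that avoid \(W\) form a
  basis of \(A,M_1,\ldots,M_r\), respectively.
\end{itemize}
When \(r=0\) we speak of a chart for \(A\).  By Lemma \ref{crit}, that is
just what Theorem \ref{pi} promises.  Say that \(A\) is \emph{docile} if
there is a chart for every finite family of modules.

\example Let \(A=K[x,y]\), with the basis \(y^jx^i\), and let \(f\)
generate a shifted copy of \(A/xA\).  All the words \(fy^jx\) have to be
excluded, one by one; in the language of \cite{FGM}, the trouble is the
internal letter \(y\).  Sorting the other way only moves the trouble to
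\(A/yA\).  Now add a letter \(\dot y\) with value \(yx\), and use the
basis consisting of the words \(\dot y^iy^j\) and \(\dot y^ix^j\).  The
first letter of a word tells whether it is divisible by \(x\), and
whether it is divisible by \(y\), so both modules are served at once.
This is the normal form of Cartier and Foata \cite{CF}, and Lemma
\ref{central} is modeled on it.

\medskip
We need one device for modifying a graded term order.  Assign to each
letter a nonnegative integer, its \emph{depth}.  The \emph{profile} of a
word is the sequence obtained by replacing each letter of degree \(d\) by
its depth followed by \(d-1\) zeros.  The \emph{deepened} order compares
degrees first; among words of equal degree, the one with the
lexicographically larger profile is the smaller; the remaining ties are
broken by the given order.  The profile of a product is the concatenation
of the profiles, so this is again a graded term order.  For two words of
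the same degree:
\begin{itemize}
\item[D1)] If the first letters have different depths, the word with the
  deeper one is smaller.
\item[D2)] If the first letters have the same depth, and all other
  letters have depth \(0\), the words compare as they did before.
\end{itemize}

\begin{lem}\label{layers}
  Suppose that each \(M_i\) has a finite filtration by graded
  submodules, and that there is a chart for \(A\) and the family of all
  the factors.  Then there is a chart for \((A;M_1,\ldots,M_r)\).
\end{lem}
\begin{proof}
  Write \(M_i=M_{i1}\supseteq M_{i2}\supseteq\cdots\), and let \(F_{ij}\)
  be the alphabet of \(M_{ij}/M_{i,j+1}\).  Lift the values of its
  letters to homogeneous elements of \(M_{ij}\), put
  \(F_i=\bigcup_jF_{ij}\), and keep \(X\) and \(W\).  Then C2 is clear.
  Deepen the order, giving depth \(0\) to \(X\) and depth \(j\) to
  \(F_{ij}\).  For \(w\in W\cap F_{ij}X\), the old expression in C1 now
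  holds up to an element of \(M_{i,j+1}\), which is a combination of
  words with a deeper first letter.  So C1 follows from D1 and D2.
\end{proof}

\begin{lem}\label{central}
  Let \(x\in A\) be a central non-zero-divisor, homogeneous of positive
  degree.  If \(A/xA\) is docile, so is \(A\).
\end{lem}
\begin{proof}
  In any module, the kernels of the powers of \(x\) form a chain of
  submodules, which stabilizes.  By Lemma \ref{layers}, we may thus
  assume that on each \(M_i\) multiplication by \(x\) is either zero or
  injective.  Take a chart for \(A/xA\) and the modules \(M_i/M_ix\),
  with alphabets \(Y,F_1,\ldots,F_r\), order \(\prec'\) and set \(W'\).
  Lift the values of its letters homogeneously to \(A\) and the \(M_i\).

  Let \(X\) consist of \(Y\), a letter \(x\) with value \(x\), and a
  \emph{dotted} letter \(\dot y\) with value \(yx\) for each \(y\in Y\).
  For a word \(w\), let \(\rho(w)\) result from erasing all letters \(x\)
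  and all dots, and let \(\nu(w)\) be the total number of letters \(x\)
  and dots erased.  As \(x\) is central, \(w\) and
  \(\rho(w)x^{\nu(w)}\) have the same value.  Compare words by the
  following criteria, each used when the previous ones tie:
  \begin{enumerate}
  \item The smaller degree comes first.
  \item The larger \(\nu\) comes first.
  \item The smaller \(\rho\), according to \(\prec'\), comes first.
  \item The shorter word comes first.
  \item Lexicographic order, for an ordering of the letters in which the
    dotted ones come first.
  \end{enumerate}
  This is a graded term order.  Let \(W\) consist of:
  \begin{itemize}
  \item[a)] \(yx\), \(xy\), \(y\dot z\) and \(x\dot z\), for \(y,z\in Y\);
  \item[b)] \(fx\) and \(f\dot z\), for \(z\in Y\) and \(f\in F_i\), when
    \(M_ix=0\);
  \item[c)] the words \(w\) without the letter \(x\) such that
    \(\rho(w)\in W'\).
  \end{itemize}

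  We check C2 first.  In a word avoiding (a), a letter of \(Y\) can only
  be followed by a letter of \(Y\), and \(x\) only by \(x\).  So, apart
  from an initial letter \(f\) in the case of a module, the word is
  \[
    \dot y_1\cdots\dot y_n\,y_{n+1}\cdots y_k\quad(0\leq n\leq k)
    \qquad\text{or}\qquad
    \dot y_1\cdots\dot y_k\,x^{n-k}\quad(n>k).
  \]
  It avoids (c) if and only if its image under \(\rho\) avoids \(W'\),
  and (b) forces \(n=0\) when \(M_ix=0\).  Therefore the words avoiding
  \(W\) correspond bijectively to the products \(ux^n\), where \(u\) is
  an old word avoiding \(W'\) and \(n\geq0\), with only \(n=0\) allowed
  when \(M_ix=0\).  These products form the required bases, because
  \(x\) acts injectively on \(A\) and on the remaining modules.

  Now we check C1.  The words in (a) have the same values as the smaller
  words \(\dot y\), \(\dot y\), \(\dot yz\) and \(\dot zx\), respectively.
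  The words in (b) have value zero.  For \(w\) in (c), the value of
  \(\rho(w)\) is a combination of old words \(u\prec'\rho(w)\) and of
  words of the form \(vx\).  So the value of \(w\) is a combination of
  words \(ux^{\nu(w)}\), smaller by the third criterion, and words
  \(vx^{\nu(w)+1}\), smaller by the second.
\end{proof}

Only the first part of the next lemma is needed now.  The others have the
same proof, and will be used in Section \ref{sec:periodic}.

\begin{lem}\label{nil}
  Let \(I\) be a proper graded ideal of \(A\).
  \begin{itemize}
  \item[i)] If \(A/I\) is docile and \(I\) is nilpotent, then \(A\) is
    docile.
  \item[ii)] If \(A/I\) is docile and \(I^{m+1}\subseteq xA\), for some
    \(m\geq0\) and some homogeneous non-zero-divisor \(x\in I\), then
    \(A\) has a chart.
  \item[iii)] If \(A/I\) has a chart and \(I=xA\), for some homogeneous
    non-zero-divisor \(x\), then \(A\) has a chart.
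  \end{itemize}
\end{lem}
\begin{proof}
  (\textit{i}) Let \(I^m=0\).  Given \(M_1,\ldots,M_r\), put \(M_0=I\).
  Take a chart for \(A/I\) and the modules \(M_iI^{j-1}/M_iI^j\), for
  \(0\leq i\leq r\) and \(1\leq j\leq m\), with alphabets \(Y\) and
  \(F_{ij}\), and set \(W'\).  Lift the values homogeneously to \(A\) and
  to \(M_iI^{j-1}\), and let
  \[
    F_i=\bigcup_jF_{ij},\qquad X=Y\cup F_0,\qquad
    W=W'\cup\{ef\mid e\text{ any letter},\ f\in F_0\}.
  \]
  Deepen the order, giving depth \(0\) to \(Y\) and depth \(j\) to
  \(F_{ij}\).

  In a word avoiding \(W\), only the first letter can lie outside \(Y\).
  So these are the old words avoiding \(W'\).  They give bases for all
  the factors of the \(I\)-adic filtrations of \(A\) and the \(M_i\),
  which proves C2.  Now let \(w\in W\), and let \(N=I\) if the first
  letter of \(w\) is in \(Y\), and \(N=M_iI^j\) if it is in \(F_{ij}\).
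  Modulo \(N\), the value of \(w\) is given by its old expression if
  \(w\in W'\), and is zero otherwise.  Since \(N\) is spanned by words
  with a deeper first letter than \(w\), C1 follows from D1 and D2.

  (\textit{ii}) Take a chart for \(A/I\) and the modules
  \((I^j+xA)/(I^{j+1}+xA)\), for \(1\leq j\leq m\), with alphabets \(Y\)
  and \(F_j\), and set \(W'\).  Lift the values, and let
  \[
    X=Y\cup F_1\cup\cdots\cup F_m\cup\{x\},\qquad
    W=W'\cup\{ef\mid e\in X\setminus\{x\},\ f\in X\setminus Y\}.
  \]
  Extend the old order to \(X^*\) by comparing degrees, then the words
  obtained by erasing \(x\), then lengths, and finally lexicographically.
  Deepen it, giving depth \(0\) to \(Y\), depth \(j\) to \(F_j\), and
  depth \(m+1\) to \(x\).

  The words avoiding \(W\) are the \(x^nu\), where \(n\geq0\) and \(u\)
  is an old word avoiding \(W'\).  These \(u\) give a basis of the vector
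  space \(A/xA\), and \(x\) is not a zero divisor, so C2 holds.  If
  \(w\in W\) begins with a letter of depth \(j\), the argument above
  proves C1, with \(N=I^{j+1}+xA\).

  (\textit{iii}) This is the case \(m=0\) of the last proof, in which no
  modules occur.
\end{proof}

Here is Theorem \ref{pi}, in the form suited to the induction.

\begin{teo}\label{PI}
  Every right noetherian connected graded PI algebra is docile.
\end{teo}
\begin{proof}
  By noetherian induction, we may assume that \(A/I\) is docile for
  every nonzero proper graded ideal \(I\).  If \(A=K\), take
  \(X=W=\emptyset\) and homogeneous bases of the modules for the \(F_i\).
  So let \(A_+=\bigoplus_{n>0}A_n\) be nonzero.

  The minimal primes \(P_1,\ldots,P_s\) of \(A\) are graded, and their
  intersection is nilpotent.  If it is nonzero, Lemma \ref{nil}
  (\textit{i}) applies, so suppose it is zero.  Each \(P_i\) is contained
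  in \(A_+\), and none equals \(A_+\), for it would then be the only
  minimal prime, hence zero.  Thus the graded ideal
  \(J_i=A_+\cap\bigcap_{j\neq i}P_j\) has nonzero image in \(A/P_i\).

  In a prime PI ring, every nonzero ideal contains a nonzero central
  element \cite[Theorem 13.6.4]{MR}.  Taking a homogeneous component, we
  get a homogeneous \(x_i\in J_i\) whose image in \(A/P_i\) is central
  and nonzero, hence not a zero divisor.  The commutators of \(x_i\) lie
  in \(P_i\cap J_i=0\), so \(x_i\) is central in \(A\).  Replace the
  \(x_i\) by powers of a common degree, and let \(x=x_1+\cdots+x_s\).
  This is central, and is not a zero divisor modulo any \(P_i\), hence
  not in \(A\).  Now Lemma \ref{central} applies.
\end{proof}

\begin{cor}\label{filtered}
  Let \(A\) be an algebra with an exhaustive filtration
  \(K=A_{\leq0}\subseteq A_{\leq1}\subseteq\cdots\) whose associated
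  graded algebra is right noetherian and PI.  Then \(A\) has a finite
  Gr\"obner basis with initial words of length two.  This applies to
  every finitely generated algebra that is a finite module over its
  center.
\end{cor}
\begin{proof}
  Lift the letters of a chart for the associated graded algebra.  The
  words avoiding \(W\) still give a basis, and the expressions in C1
  acquire only words of smaller degree.  So Lemma \ref{crit} applies.

  If \(A\) is finite over its center, the Artin--Tate lemma gives
  central elements \(z_1,\ldots,z_p\) and elements
  \(e_0=1,e_1,\ldots,e_q\) with \(A=\sum_lK[z]e_l\).  Write
  \(e_ie_j=\sum_lp_{ijl}(z)e_l\), and let \(D\geq1\) bound the degrees of
  the \(p_{ijl}\).  Filter \(A\) by giving weight \(1\) to each \(z_i\)
  and weight \(D\) to \(e_1,\ldots,e_q\).  The associated graded algebra
  is spanned by the symbols of the \(e_l\) over the central subalgebra
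  generated by the symbols of the \(z_i\), so it is noetherian and PI.
\end{proof}

\section{When no presentation works}
\label{sec:none}

The obstruction comes from a quotient of the algebra.  Say that a
connected graded domain \(R\) is \emph{tight} if \(aR+Ra\) has finite
codimension in \(R\), for every nonzero homogeneous \(a\) of positive
degree.

Given such an \(a\), make \(R\) a graded module over the commutative
polynomial ring \(K[s,t]\), with \(s\) and \(t\) acting as left and right
multiplication by \(a\).  By the graded Nakayama lemma, the condition on
\(a\) says that this module is finitely generated.  A graded subalgebra
that contains \(a\) is a submodule, and \(K[s,t]\) is noetherian.  Hence
\emph{every graded subalgebra of a tight domain is tight}.

\example The quantum plane \(K\langle x,y\rangle/(yx-qxy)\) is not tight,
because the powers of \(y\) survive modulo \(xR+Rx\).  The ring \(K[x]\)
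is tight.  The next lemma says that, as far as periodic normal words can
tell, every tight domain looks like \(K[x]\).

\medskip
Given a presentation and a term order, call a nonempty word
\emph{persistent} if all its powers are normal.

\begin{lem}\label{persistent}
  For any presentation of a tight domain \(R\) and any term order, all
  persistent words are powers of one and the same letter.
\end{lem}
\begin{proof}
  We will show that any two persistent words have a common power.  That
  is enough: a cyclic shift of a persistent word is persistent and has
  the same length, so the two must be equal, and the word is a power of
  a letter; and powers of distinct letters have no common power.

  For nonzero \(f\in R\), let \(\deg f\) be the largest degree of a
  nonzero homogeneous component of \(f\), and \(\bar f\) that component.
  Suppose that \(a\) and \(b\) are persistent and have no common power,
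  and let \(\alpha\) and \(\beta\) be their values.  These are not
  scalars, since \(a\) and \(b\) are normal.  Passing to powers, we may
  assume that \(\deg\alpha=\deg\beta=d>0\).  The words are still
  distinct, say \(a\prec b\).  Since also \(1\prec b\), every product of
  at most \(n\) factors from \(\{a,b\}\), other than \(b^n\), is smaller
  than \(b^n\).  We will express some power of \(\beta\) by such
  products.

  Let \(C\) be the subalgebra generated by \(\alpha\) and \(\beta\), and
  let \(V_n\) be the span of the products of at most \(n\) factors from
  \(\{\alpha,\beta\}\).

  \medskip
  \textsc{Fact 1:} \textit{There is an \(h\geq0\) such that every nonzero
    \(f\in C\) lies in \(V_{h+\lfloor(\deg f)/d\rfloor}\).}

  Indeed, the \(\bar f\), for \(f\in C\), span a graded subalgebra of
  \(R\) that contains \(\bar\alpha\).  As it is tight, there are
  \(c_1,\ldots,c_k\in C\) such that it is spanned by the elements
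  \(\bar\alpha^i\bar c_l\bar\alpha^j\).  Subtracting the corresponding
  elements \(\alpha^ic_l\alpha^j\), we can lower the degree of any
  nonzero \(f\in C\).  By induction, \(f\) is a combination of elements
  \(\alpha^ic_l\alpha^j\) with \(d(i+j)\leq\deg f\).  Now choose \(h\) so
  that all \(c_l\) are in \(V_h\).

  \medskip
  \textsc{Fact 2:} \textit{For some \(n\geq1\) there is a linear
    combination \(\gamma\) of products of \(n\) factors from
    \(\{\alpha,\beta\}\), each product involving \(\alpha\), such that
    \(\beta^n-\gamma\) is zero or has degree at most \(dn-1\).}

  To see this, let \(D\) be the graded subalgebra generated by
  \(\bar\alpha\) and \(\bar\beta\).  It is tight, so
  \(\bar\beta^n\in\bar\alpha D_{d(n-1)}+D_{d(n-1)}\bar\alpha\) for large
  \(n\).  Write the right side in terms of \(\bar\alpha\) and
  \(\bar\beta\), and remove the bars to get \(\gamma\).

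  \medskip
  Let \(m=d(h+1)\).  Then \(h+(dn-1)m/d=nm-1\), so the two facts give
  \[
    (\beta^n-\gamma)^m\in V_{nm-1}.
  \]
  On expanding, the left side is \(\beta^{nm}\) plus a combination of
  products of \(nm\) factors, each product involving \(\alpha\).  Hence
  \(b^{nm}\) is not normal, a contradiction.
\end{proof}

An algebra has \emph{subexponential growth} if
\(\limsup_n(\dim V^n)^{1/n}\leq1\) for every finite-dimensional subspace
\(V\).  This holds for a finitely generated graded algebra whose Hilbert
function is bounded by a polynomial.  The graph in the next proof, and
the description of its components, are due to Ufnarovskij \cite{Uf}.

\begin{teo}\label{obstruction}
  Let \(R\) be a tight domain such that \(\dim R_n\) is unbounded.  Then
  no finitely generated algebra of subexponential growth that maps onto
  \(R\) has a finite Gr\"obner basis.
\end{teo}
\begin{proof}
  Suppose that \(A\) is such an algebra, with a presentation and a term
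  order for which the initial ideal is generated by words of length at
  most \(\ell+1\), where \(\ell\geq1\).  Composition gives a presentation
  of \(R\), for which we use the same order.  Clearly, the words normal
  for \(R\) are normal for \(A\).  By Lemma \ref{persistent}, there is a
  letter \(x\) such that all words persistent for \(R\) are powers
  of~\(x\).

  Let \(G\) be the directed graph whose vertices are the words of length
  \(\ell\) normal for \(A\).  Each word of length \(\ell+1\) normal for
  \(A\) is an edge from its prefix to its suffix, labeled by its last
  letter.  By the choice of \(\ell\), the walks in \(G\) correspond
  bijectively to the words of length at least \(\ell\) that are normal
  for \(A\).

  No vertex has two outgoing edges within its strong component.
  Otherwise there would be two closed walks at that vertex, of the same
  length and with different first edges, and their concatenations would
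  give exponentially many normal words.  So each strong component is
  either a vertex without edges or a single directed cycle.

  Consider such a cycle, and let \(c\) be the word spelled by its labels.
  If \(c\) is persistent for \(R\), all the labels are \(x\), and the
  cycle is the loop at \(x^\ell\).  If not, some power of \(c\) is not
  normal for \(R\), so the walk of a word normal for \(R\) takes a
  bounded number of steps along this cycle.  A walk never returns to a
  component it has left.  It follows that every word normal for \(R\) has
  the form \(ux^jv\), with \((u,v)\) in a fixed finite set, say of size
  \(p\).

  The value of \(x\) in \(R\) is a scalar plus an element of
  \(R_{\geq1}\).  So its powers span a space of dimension at most \(n\)
  modulo the ideal \(R_{\geq n}\), and therefore
  \[
    \dim R/R_{\geq n}\leq pn\qquad\text{for all }n\geq1.
  \]
  On the other hand, fix \(e>0\) with \(R_e\neq0\).  As \(R\) is a
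  domain, \(\dim R_{d+je}\geq\dim R_d\) for all \(d,j\geq0\).  Summing
  over \(j\) and letting \(n\) grow, we get \(\dim R_d\leq pe\) for every
  \(d\), against the hypothesis.
\end{proof}

\section{Elliptic algebras}
\label{sec:elliptic}

From now on \(K\) is algebraically closed.  Extending the field does not
change the normal words, so the negative results also hold over any
field on which the algebras are defined.

Let \(C\) be a projective scheme, \(\sigma\) an automorphism and \(\LL\)
an invertible sheaf.  Put
\(\LL_n=\LL\otimes\sigma^*\LL\otimes\cdots\otimes(\sigma^{n-1})^*\LL\).
The \emph{twisted homogeneous coordinate ring} \cite{ATV} is
\[
  B(C,\sigma,\LL)=\bigoplus_{n\geq0}H^0(C,\LL_n),
\]
where the product of \(a\), of degree \(n\), and \(b\) is
\(a\otimes(\sigma^n)^*b\).  If \(C\) is integral, this is a connected
graded subalgebra of the skew polynomial ring \(K(C)[t;\sigma]\), hence
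a domain.

For a translation of infinite order on an elliptic curve, the subalgebras
of this ring are known to have unusually strong finiteness properties
\cite{ASt,RSS}.  The one we need is in the same spirit, and has a short
proof.

\begin{pro}\label{elliptic}
  Let \(E\) be an elliptic curve, \(\sigma\) a translation of infinite
  order, and \(\LL\) an invertible sheaf of positive degree.  Let \(A\)
  be a finitely generated graded algebra of subexponential growth, with
  a graded morphism to \(B=B(E,\sigma,\LL)\) that has rank at least two
  in some degree.  Then \(A\) has no finite Gr\"obner basis.
\end{pro}
\begin{proof}
  We first show that \(B\) is tight.  Let \(a\in B_d\) be nonzero, with
  divisor of zeros \(D\).  For \(n\geq d\) and \(D'=\sigma^{-(n-d)}(D)\),
  \[
    aB_{n-d}=H^0(\LL_n(-D)),\qquad B_{n-d}\,a=H^0(\LL_n(-D')).
  \]
  Since \(\sigma\) has no periodic points, \(D\) and \(D'\) are disjoint
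  for large \(n\), and then the sequence
  \[
    0\rightarrow\LL_n(-D-D')\rightarrow\LL_n(-D)\oplus\LL_n(-D')
    \rightarrow\LL_n\rightarrow0
  \]
  is exact.  For \(n>2d\) the first sheaf has positive degree, so its
  \(H^1\) vanishes.  Hence \(B_n=aB_{n-d}+B_{n-d}\,a\) for all large
  \(n\).

  So the image \(R\) of \(A\) is tight.  Let \(\dim R_d\geq2\), and fix a
  point of \(E\).  Each of the spaces \((\sigma^{di})^*R_d\) contains two
  nonzero sections that vanish to different orders at that point.
  Choosing one of the two for each \(i=0,\ldots,n-1\) and multiplying, we
  get elements of \(R_{dn}\) with at least \(n+1\) different orders of
  vanishing.  Thus \(\dim R_{dn}\geq n+1\), and Theorem
  \ref{obstruction} applies.
\end{proof}

Tate and Van den Bergh \cite{TV} proved that \(Q_n(E,\tau)\) is a
noetherian connected graded algebra with Hilbert series \((1-t)^{-n}\),
and that it is a finite module over its center when \(\tau\) has finite
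order.  Moreover, it has a surjective graded morphism to
\(B(E,\sigma,\LL)\), where \(\deg\LL=n\) and \(\sigma\) is the
translation by \(\pm(n-2)\tau\), the sign depending on conventions
\cite[Section 4.1]{TV}.  The introduction of \cite{CKS2} has a convenient
summary.

\medskip
\noindent\emph{Proof of Theorem \ref{sklyanin}}: If \(\tau\) has finite
order, \(Q_n(E,\tau)\) is PI, and Theorem \ref{pi} applies.  Otherwise
\(\sigma\) has infinite order, and Proposition \ref{elliptic} applies.
\hspace*{\fill}\(\Box\)

\medskip
So, over the complex numbers, the points \(\tau\) for which there is a
finite Gr\"obner basis are dense in \(E\), and so are the others.  Since
the normal words in \cite{IS2} form a regular language, we also see that
Ufnarovskij's question, mentioned in Section \ref{sec:normal}, has a
negative answer even among noetherian Koszul domains.

The complex algebras \(Q_{n,k}(E,\tau)\) of Feigin and Odesskii are
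defined for coprime \(n>k\geq1\).  They are the Sklyanin algebras for
\(k=1\), and polynomial rings for \(k=n-1\).

\begin{cor}\label{FO}
  If \(k<n-1\) and \(\tau\) has infinite order, then \(Q_{n,k}(E,\tau)\)
  has no finite Gr\"obner basis.
\end{cor}
\begin{proof}
  The Hilbert series is \((1-t)^{-n}\) \cite{CKS3}.  By
  \cite{CKS1,CKS2}, there is a graded morphism to a ring
  \(B(E^g,\sigma,\LL)\), bijective in degree one, where \(\LL\) is ample
  and generated by global sections, and \(\sigma\) is the translation by
  \((m_1\tau,\ldots,m_g\tau)\), for certain integers \(m_i\) with
  \(m_1=\pm(n-k-1)\neq0\).  The finite morphism \(\iota:E\rightarrow
  E^g\), \(z\mapsto(m_1z,\ldots,m_gz)\), intertwines the translation
  \(\sigma'\) by \(\tau\) with \(\sigma\).  So, pulling back sections
  gives a graded morphism from \(Q_{n,k}(E,\tau)\) to
  \(B(E,\sigma',\iota^*\LL)\).  Its image in degree one generates the
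  sheaf \(\iota^*\LL\), which has positive degree, so that image has
  dimension at least two.  Now apply Proposition \ref{elliptic}.
\end{proof}

\section{Periodic points}
\label{sec:periodic}

Besides elliptic curves, only rational curves carry automorphisms of
infinite order.  Their twisted coordinate rings are usually not PI, but
Theorem \ref{PI} still reaches them, through a quotient supported on the
periodic points.

\begin{pro}\label{rational}
  Let \(C\) be a projective scheme of pure dimension one, without
  embedded points, such that all components of \(C_{\mathrm{red}}\) are
  rational.  Let \(\sigma\) be an automorphism, and \(\LL\) an invertible
  sheaf such that some \(\LL_d\) is ample.  Then \(\sigma\) has a
  periodic point, and every right noetherian connected graded subalgebra
  \(A\) of finite codimension in \(B=B(C,\sigma,\LL)\) has a chart.
\end{pro}
\begin{proof}
  Let \(\eta:\tilde C\rightarrow C_{\mathrm{red}}\) be the normalization,
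  so \(\tilde C\) is a disjoint union of projective lines.  Some power of
  \(\sigma\) acts on each of them, and has a fixed point there.  So there
  is a finite \(\sigma\)-stable set \(Z\) that meets every component of
  \(C\) and contains the singular points of \(C_{\mathrm{red}}\).  Let
  \(\tilde Z\) be its reduced inverse image, and choose \(c\geq1\) so
  large that \(\eta_*\OO(-c\tilde Z)\subseteq\OO_{C_{\mathrm{red}}}\).

  The degree of \(\LL_n\) on each component tends to infinity with \(n\).
  Since a line bundle on \(\PP^1\) is determined by its degree, for large
  \(n\) there is a section of \(\eta^*\LL_n\) whose divisor is supported
  on \(\tilde Z\) and is at least \(c\tilde Z\).  By the choice of \(c\),
  it comes from a section on \(C_{\mathrm{red}}\).  Also,
  \(H^1(\mathcal{N}\otimes\LL_n)=0\) for large \(n\), where
  \(\mathcal{N}\) is the nilradical of \(\OO_C\), so the section lifts to
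  \(C\).  Thus, for a large \(n\), there is an \(x\in A_n=B_n\) whose set
  of zeros is exactly \(Z\).  As \(C\) has no embedded points, \(x\) is
  not a zero divisor.

  Let \(I\) be spanned by the homogeneous elements of \(A\) that vanish
  at all points of \(Z\).  It is a proper graded ideal, because \(Z\) is
  nonempty and \(\sigma\)-stable, and it contains \(x\).  The quotient
  \(A/I\) embeds in \(B(Z,\sigma,\LL|_Z)\cong\OO(Z)[t;\sigma]\), which is
  finite over its center.  So \(A/I\) is PI, and it is docile by Theorem
  \ref{PI}.

  Finally, some power of the ideal sheaf of \(Z\) is contained in the
  ideal sheaf of the zero scheme of \(x\).  So, for large \(m\), every
  homogeneous element of \(I^{m+1}\) has the form \(xb\), with \(b\in B\)
  of degree at least \(m+1-n\), and then \(b\in A\).  Hence
  \(I^{m+1}\subseteq xA\), and Lemma \ref{nil} (\textit{ii}) applies.
\end{proof}

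We now recall the triple \((C,\sigma,\LL)\) attached to an algebra \(A\)
as in Theorem \ref{periodic}, and write \(B=B(C,\sigma,\LL)\).

If \(A\) is a domain of Gelfand--Kirillov dimension two, Artin and
Stafford \cite{ASt} proved that it is noetherian and is a graded
subalgebra of finite codimension in \(B\), where \(C\) is an integral
curve and \(\LL\) is ample.

If \(A\) is regular of dimension three (polynomial growth is part of the
definition in \cite{AS}), then, by \cite{ATV}, it is noetherian and falls
in one of two cases.  In the \emph{linear} case, \(A=B\), where either
\(C=\PP^2\) and \(\LL=\OO(1)\), or \(C=\PP^1\times\PP^1\),
\(\LL=\OO(1,0)\) and \(\sigma(p,q)=(q,\phi(p))\), for an automorphism
\(\phi\) of \(\PP^1\).  In the other case, \(C\) is a cubic divisor in
\(\PP^2\) or a divisor of bidegree \((2,2)\) in \(\PP^1\times\PP^1\), the
sheaf \(\LL_2\) is ample, and \(B=A/gA\) for a homogeneous
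non-zero-divisor \(g\) with \(gA=Ag\).

With that, Theorem \ref{periodic} can be made more explicit.

\begin{teo}\label{PERIODIC}
  For \(A\) as in Theorem \ref{periodic}, the following are equivalent:
  \begin{itemize}
  \item[i)] \(A\) has a finite Gr\"obner basis.
  \item[ii)] \(A\) has a finite Gr\"obner basis on homogeneous letters,
    for a graded term order.
  \item[iii)] \(\sigma\) has a periodic point.
  \item[iv)] \((C,\sigma)\) is not an elliptic curve with a translation
    of infinite order.
  \end{itemize}
\end{teo}
\begin{proof}
  Clearly (\textit{ii}) implies (\textit{i}), and (\textit{iii}) implies
  (\textit{iv}).  By Proposition \ref{elliptic}, (\textit{i}) implies
  (\textit{iv}).  So let us assume (\textit{iv}), and prove
  (\textit{ii}) and (\textit{iii}).

  Suppose first that \(C\) is a curve, and let \(A'\) be the image of
  \(A\) in \(B\).  Either \(A'=A\) or \(A'=A/gA\), so, by Lemma \ref{nil}
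  (\textit{iii}), a chart for \(A'\) is enough for (\textit{ii}).  If all
  components of \(C_{\mathrm{red}}\) are rational, Proposition
  \ref{rational} gives both the chart and the periodic point.

  Otherwise \(C\) is integral, and its normalization has positive genus;
  for a cubic or a \((2,2)\) divisor with a nonrational component is
  smooth and irreducible.  We claim that \(\sigma\) has finite order.  If
  not, the genus is one, and \(\sigma\) acts on the normalization as a
  translation of infinite order, since any other automorphism of an
  elliptic curve has finite order.  Such a translation preserves no
  nonempty finite set, so \(C\) has no singular points, contrary to
  (\textit{iv}).  Hence every point is periodic, \(K(C)[t;\sigma]\) is
  PI, and \(A'\) has a chart by Theorem \ref{PI}.

  There remains the linear case.  An automorphism of \(\PP^2\) has a
  fixed point, and on \(\PP^1\times\PP^1\) we can take \((p,p)\) with
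  \(\phi(p)=p\).  From the definition of \(B\), there is an invertible
  linear map \(\theta\) of \(A_1\) such that, in the respective cases,
  \[
    u\,\theta(w)=w\,\theta(u)\qquad\text{or}\qquad
    u\,v\,\theta(w)=w\,v\,\theta(u),
  \]
  for all \(u,v,w\in A_1\).  Take for letters a basis
  \(x_1\prec x_2\prec\cdots\) of \(A_1\) such that \(\theta(x_i)\) is in
  the span of \(x_1,\ldots,x_i\), and use the length-lexicographic order.
  Then the words \(x_jx_i\) with \(j>i\), in the first case, and
  \(x_2x_1x_1\), \(x_2x_2x_1\), in the second, are not normal.  The
  number of words of length \(n\) avoiding them is \(\binom{n+2}{2}\) and
  \((\lceil n/2\rceil+1)(\lfloor n/2\rfloor+1)\), respectively.  In both
  cases this is \(\dim H^0(C,\LL_n)=\dim A_n\), so the words we listed
  generate the initial ideal.
\end{proof}

Two questions are left open by our arguments.  The orders in Section
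\ref{sec:letters} are well-orders only because degrees are compared
first, and we do not know whether every finitely generated noetherian PI
algebra, with no grading or filtration assumed, has a finite Gr\"obner
basis.  In the other direction, Lemma \ref{persistent} needs the words
\(a\) and \(b\) to be comparable.  Bergman's diamond lemma \cite{Be} also
allows partial orders, and whether a Sklyanin algebra at a point of
infinite order has a finite complete reduction system in that wider sense
remains undecided.

\begin{thebibliography}{99}

\bibitem{An} D.~J. Anick, On the homology of associative algebras,
  \emph{Trans. Amer. Math. Soc.} 296 (1986), 641--659.

\bibitem{AS} M.~Artin and W.~F. Schelter, Graded algebras of global
  dimension 3, \emph{Adv. Math.} 66 (1987), 171--216.

\bibitem{ASt} M.~Artin and J.~T. Stafford, Noncommutative graded domains
  with quadratic growth, \emph{Invent. Math.} 122 (1995), 231--276.

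\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, Some algebras
  associated to automorphisms of elliptic curves, in \emph{The
    Grothendieck Festschrift}, Vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem{Be} G.~M. Bergman, The diamond lemma for ring theory,
  \emph{Adv. Math.} 29 (1978), 178--218.

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de
    commutation et r\'earrangements}, Lecture Notes in Math. 85,
  Springer, 1969.

\bibitem{CKS1} A.~Chirvasitu, R.~Kanda and S.~P. Smith, The
  characteristic variety for Feigin and Odesskii's elliptic algebras,
  arXiv:1903.11798.

\bibitem{CKS2} A.~Chirvasitu, R.~Kanda and S.~P. Smith, Maps from Feigin
  and Odesskii's elliptic algebras to twisted homogeneous coordinate
  rings, arXiv:1908.06525.

\bibitem{CKS3} A.~Chirvasitu, R.~Kanda and S.~P. Smith, Elliptic
  R-matrices and Feigin and Odesskii's elliptic algebras,
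  arXiv:2006.12283.

\bibitem{Di} V.~Diekert, Commutative monoids have complete presentations
  by free (non-commutative) monoids, \emph{Theoret. Comput. Sci.} 46
  (1986), 319--327.

\bibitem{EPS} D.~Eisenbud, I.~Peeva and B.~Sturmfels, Non-commutative
  Gr\"obner bases for commutative algebras, \emph{Proc. Amer. Math.
    Soc.} 126 (1998), 687--691.

\bibitem{FGM} C.~G. Fernandes, E.~L. Green and A.~Mandel, From monomials
  to words to graphs, \emph{J. Combin. Theory Ser. A} 105 (2004),
  185--206.

\bibitem{IS1} N.~Iyudu and S.~Shkarin, Three dimensional Sklyanin
  algebras and Gr\"obner bases, \emph{J. Algebra} 470 (2017);
  arXiv:1601.00564.

\bibitem{IS2} N.~Iyudu and S.~Shkarin, Sklyanin algebras and a cubic
  root of 1, arXiv:2108.06290.

\bibitem{IS3} N.~Iyudu and S.~Shkarin, Quadratic automaton algebras and
  intermediate growth, arXiv:1705.09972.

\bibitem{Li} H.~Li, Noncommutative Gr\"obner bases for almost
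  commutative algebras, arXiv:math/0701120.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative
    Noetherian Rings}, Wiley, 1987.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic
    Algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Ro} D.~Rogalski, Artin--Schelter regular algebras,
  arXiv:2307.03174.

\bibitem{RSS} D.~Rogalski, S.~J. Sierra and J.~T. Stafford, Algebras in
  which every subalgebra is noetherian, arXiv:1112.3869.

\bibitem{TV} J.~Tate and M.~Van den Bergh, Homological properties of
  Sklyanin algebras, \emph{Invent. Math.} 124 (1996), 619--647.

\bibitem{Uf} V.~A. Ufnarovskij, A growth criterion for graphs and
  algebras defined by words, \emph{Math. Notes} 31 (1982), 238--241.

\end{thebibliography}

\end{document}
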